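\documentclass[prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Regularization of Vacuum Fluctuations in Arbitrary Local Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 4-momentum cut-off of a scalar field on a general gravitational background. It is proved that if the Weyl tensor does not vanish, the cut-off violates energy-momentum conservation for every choice of local coordinates, measure and profile, and that no state-independent counterterm repairs this. The standard normal coordinate cut-offs escape only at constant curvature. We compute the finite anomaly which they leave when the cut-off is removed, and construct a measure for which covariant counterterms suffice.
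\end{abstract}

\maketitle

\section{Introduction}

The energy-momentum tensor of a quantum field is a product of distributions at one point, so it has to be regulated. Gravity restricts the regulator, because Einstein's equation admits only a conserved source. A cut-off on spatial momenta fails this test. In FRW space-times the failure, and the non-covariant counterterms which cure it, are known in detail \cite{FP,Hollenstein,Elias,Negro}.

Smirnov \cite{Smirnov} argued that a Lorentz invariant 4-momentum cut-off $\Lambda$ fails as well. For a massless, minimally coupled scalar in de Sitter space he found $p=-\rho/3$ at order $H^2\Lambda^2$. There the tensor is first decomposed in the cosmological slicing and only a remaining scalar integral is cut off, so the result equals that of a spatial cut-off at $\Lambda/\sqrt2$. In \cite{Sobreira,Asorey}, on the other hand, a 4-momentum cut-off in the local momentum representation of Bunch and Parker \cite{BP} serves as a covariant regulator of the effective action, to first order in the curvature. Cut-offs adapted to the perturbed geometry are also used for cosmological loops \cite{Fumagalli}. This leaves open whether some choice of local frames makes the 4-momentum cut-off of the energy-momentum tensor covariant.

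We answer this question for arbitrary metric, mass and curvature coupling. We find that the Weyl tensor obstructs conservation in every frame (Result 1), and that the obstruction is sharp (Result 2). In particular, de Sitter space turns out to be an exception once the whole tensor integrand is cut off. We then obtain the violation which survives the limit $\Lambda\to\infty$ in the standard frames (Result 3), and a frame in which none survives (Result 4).

In position space a cut-off is an average over point separations. Our calculation therefore draws on covariant point splitting \cite{Christensen}, its directional average \cite{Adler} and Wald's analysis of conservation \cite{Wald}. Regularization by geodesic averaging has been developed for other purposes by Ivanov \cite{Ivanov}. To our knowledge the results below are not contained in these works.

\section{Vacuum fluctuations in a curved background}

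A 4-momentum cut-off requires a Wick rotation. We thus work on a smooth, connected Riemannian four-manifold $(M,g)$. We take it to be non-compact, removing a point if necessary. Two conditions are imposed on a regulator.

\subsection*{Independence of the state}

A state is a symmetric Green function $\GG(x,x')$ of
\begin{align}
P=-\na^2+m^2+\xi R .
\end{align}
If $\phi$ is a real solution of $P\phi=0$, then $\GG+\phi\otimes\phi$ is again a state, the Euclidean analogue of a coherent state. A general background has no preferred vacuum, so the regulator has to be consistent in all states.

\subsection*{The covariance condition}

General covariance demands $\na^\mu T_{\mu\nu}=0$. The trace of a regulated tensor is ambiguous, however, since $g_{\mu\nu}\phi P\phi$ vanishes classically but not after regularization. We therefore allow the addition of any term $\tau g_{\mu\nu}$, even a nonlocal or state-dependent one. We write $\doteq$ for equality up to such terms and define
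\begin{align}
\Omega[T]_{\lambda\nu}=\na_{[\lambda}\na^\mu T_{\nu]\mu}.
\end{align}
Locally, $\Omega[T]=0$ if and only if $T_{\mu\nu}+\tau g_{\mu\nu}$ is conserved for some $\tau$. If $\Omega\neq0$, even the trace-free Einstein equation is inconsistent.

\subsection{The set up}

The unit sphere has $R_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}$. We denote the Weyl tensor by $W$ and the trace-free Ricci tensor by $S_{\mu\nu}$, and we abbreviate
\begin{align}
\bar\xi=\xi-\tfrac16,\qquad Q=m^2+\bar\xi R,\qquad N_{\mu\nu}=R_{\mu a\nu b}R^{ab},\qquad V_{\mu\nu}=R_{\mu a}R^a{}_\nu .
\end{align}
Besides $g_{\mu\nu}$ and $G_{\mu\nu}$, the covariant counterterms are the conserved tensors obtained by varying $\int R^2$ and $\int R_{ab}R^{ab}$,
\begin{align}\label{H}
H^{(1)}_{\mu\nu}\doteq\na_\mu\na_\nu R-RR_{\mu\nu},\qquad
H^{(2)}_{\mu\nu}\doteq\na^2R_{\mu\nu}-\na_\mu\na_\nu R+2N_{\mu\nu}.
\end{align}
Let $r$ be the geodesic distance and $\theta=\sqrt{\det g}$ in normal coordinates. Square brackets denote coincidence limits. Every state has the Hadamard form
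\begin{align}\label{Had}
\GG=\frac1{4\pi^2}\Big(\frac{\theta^{-1/2}}{r^2}+v\ln\mu^2r^2\Big)+h,\qquad [v]=\frac Q4,
\end{align}
with $v$ and $h$ smooth and symmetric \cite{DF,HM}. The Taylor series of $v$ at coincidence is determined by the local geometry.

\subsection{The energy momentum tensor}

For a smooth kernel $F(x,x')$ define
\begin{align}\label{T}
T_{\mu\nu}[F]={}&-[\na'_\mu\na'_\nu F]+\tfrac12g_{\mu\nu}[\na'^2F]\nonumber\\
&+\Big((\tfrac12-\xi)\na_\mu\na_\nu+(\xi-\tfrac14)g_{\mu\nu}\na^2+\xi G_{\mu\nu}-\tfrac12m^2g_{\mu\nu}\Big)[F].
\end{align}
For $F=\phi\otimes\phi$ this is the classical tensor, written by means of $\na_\mu\phi\na_\nu\phi=\frac12\na_\mu\na_\nu\phi^2-\phi\na_\mu\na_\nu\phi$. It is conserved whenever $F$ is a symmetric bisolution.

We use two standard facts \cite{Wald,Moretti,DF}, whose derivation does not depend on the signature. First, $T^{\rm ren}=T[h]+\tau_Hg$ is conserved for a certain local curvature polynomial $\tau_H$. Second, $T[v]$ is a constant linear combination of $g$, $G$, $H^{(1)}$ and $H^{(2)}$.

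\section{Regularization}

\subsection{The 4-momentum cut-off in a local frame}

Momenta in curved space refer to a chart around each point. Let $x$ range over a connected, relatively compact open set $U\subset M$. A \emph{frame} is a smooth family of charts $E_x$, defined on a small ball in $T_xM$, together with weights $w_x(y)>0$. We require only
\begin{align}
E_x(0)=x,\qquad dE_x(0)={\rm id},\qquad w_x(0)=1,
\end{align}
and that the frame does not depend on $\Lambda$. It need not be inertial, and it may depend on the metric, or on additional structures, in any way.

Let $\chi(y)$ be a smooth radial window, supported in the ball and equal to one near the origin. The regulated Green function is defined near $y=0$ by
\begin{align}\label{cut}
u_x(y)=\chi(y)\,w_x(y)\,\GG(x,E_x(y)),\qquad
\GG_\Lambda(x,E_x(y))=\frac1{w_x(y)}\int\!\frac{d^4p}{(2\pi)^4}\,e^{ipy}f\Big(\frac{p^2}{\Lambda^2}\Big)\hat u_x(p),
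\end{align}
and we set $T^\Lambda[\GG]=T[\GG_\Lambda]$. The \emph{profile} $f$ is any bounded, measurable, rapidly decreasing function with $f(0)=1$ which is differentiable at $0$. This includes the sharp cut-off. The momentum integral convolves $u_x$ with a radial kernel $K_\Lambda(y)=\Lambda^4K_1(\Lambda y)$.

The \emph{standard frames} are normal coordinates, $E_x=\exp_x$, with
\begin{align}\label{std}
w=\theta^{1/2+\beta}.
\end{align}
The value $\beta=0$ is the representation of Bunch and Parker. The values $\beta=-\frac12$ and $\beta=\frac12$ treat $\GG$ as a scalar and as a density.

\subsection{The Weyl obstruction}

The states $\GG$ and $\GG+\phi\otimes\phi$ differ in $T^\Lambda$ by $T^\Lambda[\phi\otimes\phi]$. If this difference has $\Omega\neq0$, then no state-independent counterterm, covariant or not, restores conservation in both states. We now show that Weyl curvature forces this to happen.

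\result{1}{Suppose that $W$ does not vanish identically on $U$. For every frame there are a point $x\in U$ and a solution $\phi$ such that, for every profile,
\[
\omega(\Lambda)=\Omega\big[T^\Lambda[\phi\otimes\phi]\big](x)
\]
does not vanish identically in $\Lambda$. If $f'(0)\neq0$, then $\Lambda^2\omega(\Lambda)$ has a nonzero limit. If $f$ has compact support, $\omega(\Lambda)\ne0$ outside a discrete set of $\Lambda>0$.}

\emph{Removing the profile.} Identify $T_xM$ with $\mathbb R^4$ by an orthonormal basis. Each component of $\omega$ is linear in the $x$- and $y$-derivatives of $K_\Lambda*u_x$ at $y=0$, and these derivatives commute with the convolution. Hence
\begin{align}\label{J}
\omega(\Lambda)=\int d^4y\,K_\Lambda(y)J(y)=\int_0^\infty ds\,f(s/\Lambda^2)\,j(s).
\end{align}
Here $J$ is a test function, obtained by applying the same linear expression to $u_x$ at $y$. The bounded, rapidly decreasing function $j$ is the angular integral of its Fourier transform. Classical conservation gives $\int j\,ds=J(0)=0$. Moreover,
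\begin{align}\label{F1}
-\int s\,j\,ds=\p^2J(0)=\Omega\big[T[F_1]\big](x),\qquad F_1(x,x')=\phi(x)(L_x\phi)(x'),
\end{align}
where $L_x=w_x^{-1}\p_y^2\,w_x$ acts in the chart $E_x$.

Suppose that $\p^2J(0)\neq0$. Dominated convergence gives $\Lambda^2\omega\to-f'(0)\,\p^2J(0)$. For a general profile and $0<{\rm Re}\,\zeta<1$ we have
\begin{align}
\int_0^\infty d\Lambda^2\,(\Lambda^2)^{-\zeta-1}\omega(\Lambda)=\int_0^\infty dt\,t^{\zeta-1}f(t)\int_0^\infty ds\,s^{-\zeta}j(s).
\end{align}
Both factors are analytic and neither vanishes identically, so neither does $\omega$. If $f$ has compact support, $K_1$ is entire. Then $\omega$ is entire in $\Lambda$ and its zeros are isolated.

It remains to prove that $W=0$ on $U$ if $\Omega[T[F_1]]=0$ on $U$ for all solutions $\phi$. We assume the latter from now on.

\emph{The operator.} Let $\eta$ be the flat metric of the chart $E_x$. On solutions,
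\begin{align}
L_x\phi=(L_x+P)\phi=k^{ab}\na_a\na_b\phi+b^a\na_a\phi+c\,\phi,\qquad k^{ab}=\eta^{ab}-g^{ab}.
\end{align}
The tensor $k$ vanishes at $x$. Thus $A\phi(x)=(L_x\phi)(x)$ is of first order in derivatives of $\phi$, and $B_{\mu\nu}\phi(x)=(\na_\mu\na_\nu L_x\phi)(x)$ is of third order. Equation (\ref{T}) gives
\begin{align}\label{TF1}
T_{\mu\nu}[F_1]\doteq-\phi B_{\mu\nu}\phi+\big((\tfrac12-\xi)\na_\mu\na_\nu+\xi R_{\mu\nu}\big)(\phi A\phi).
\end{align}
For any scalar $\Phi$ one has $\na^\mu\na_\mu\na_\nu\Phi=\na_\nu\na^2\Phi+R_{\nu\mu}\na^\mu\Phi$. The second term of (\ref{TF1}) therefore enters $\Omega$ with at most two derivatives of $\phi A\phi$, that is, with at most three derivatives of the fields in total.

\emph{Test solutions.} For a complex null covector $p$ the polynomial $(p\cdot y)^i$ is harmonic. By Bers' theorem \cite{Bers}, every homogeneous harmonic polynomial is the leading Taylor term of a local solution. By the Lax--Malgrange theorem \cite{Runge}, solutions on a small ball are $C^\infty_{\rm loc}$ limits of solutions on $M$. Jets of a given order form a finite-dimensional space, so they are attained exactly. We thus have complex solutions on $M$ with
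\begin{align}
\phi_1=(p\cdot y)^3+O(|y|^4),\qquad \phi_2=(q\cdot y)^n+O(|y|^{n+1}),\qquad p^2=q^2=0 .
\end{align}
We polarize the identity $\Omega[T[F_1]]=0$ and evaluate it on $\phi_1,\phi_2$ at $x$, for $n=2$ and $n=1$. The $A$ term has too few derivatives to contribute. The term $\phi_1B\phi_2$ drops out because $\phi_1$ vanishes to third order. Only $\phi_2B\phi_1$ remains.

\emph{Third order.} The third order part of $B_{\mu\nu}\phi$ is
\begin{align}\label{B3}
2\na_{(\mu}k^{ab}\,\na_{\nu)}\na_a\na_b\phi+b^a\na_\mu\na_\nu\na_a\phi .
\end{align}
Call its symbol $B_3(p)$. The test with $n=2$ gives $q\wedge B_3(p)q=0$. So $B_3(p)q$ is parallel to the null vector $q$, and
\begin{align}
0=q\cdot B_3(p)q=(p\cdot q)\big\{2(\na_qk)(p,p)+(p\cdot q)(b\cdot p)\big\}.
\end{align}
The curly bracket is linear in $q$, so it vanishes for all $q$. A quadratic form which vanishes on the null cone is a multiple of $g$. Hence, for some vector $e$,
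\begin{align}\label{dk}
\na_ck_{ab}=-\tfrac14(g_{ca}b_b+g_{cb}b_a)+e_c\,g_{ab}
\end{align}
at the origin of every chart. With this, (\ref{B3}) reduces to commutators of derivatives acting on $\na\phi$, plus $2e_{(\mu}\na_{\nu)}\na^2\phi$. On solutions both are of first order.

\emph{Second order.} On solutions, $B$ is thus of second order throughout $U$, with symbol
\begin{align}\label{B2}
B_2(p)_{\mu\nu}=(\na_\mu\na_\nu k)(p,p)+2p_{(\mu}\na_{\nu)}b^a\,p_a+c\,p_\mu p_\nu .
\end{align}
The test with $n=1$ gives
\begin{align}\label{star}
q\wedge B_2(p)p+p\wedge B_2(p)q=0 .
\end{align}
Let $p,q$ span a totally null plane $\Pi$, so that also $p\cdot q=0$. Contracting (\ref{star}) with $q$ and using the independence of $p$ and $q$, we find
\begin{align}
0=q\cdot B_2(p)q=(\na_q\na_qk)(p,p).
\end{align}
By continuity and polarization, $\na_{(c}\na_{d)}k_{ab}$ vanishes when all four arguments lie in $\Pi$.

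\emph{Flatness of the chart.} In normal coordinates of $g$ at $x$ we have $\eta_{ab}=g_{ab}-k_{ab}+k_{ac}k^c{}_b+O(r^3)$. The curvature of $\eta$ is zero. Its component $(p,q,p,q)$ at $x$ consists of three parts:
\begin{itemize}
\item the component $R(p,q,p,q)$ of the curvature of $g$;
\item second derivatives of $k$ with all arguments in $\Pi$, which vanish;
\item scalar products of vectors obtained by inserting two elements of $\Pi$ into $\na k$.
\end{itemize}
By (\ref{dk}) the last vectors lie in $\Pi$, so their products vanish too. The Ricci part of $R(p,q,p,q)$ contains only the products $p^2$, $q^2$ and $p\cdot q$. We conclude that $W(p,q,p,q)=0$.

As $\Pi$ varies, $p\wedge q$ runs through all null self-dual and anti-self-dual complex two-forms. The two halves of $W$ are trace-free quadratic forms on these three-dimensional spaces. Since they vanish on the null cones, they are zero. This proves Result 1.

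Note that for the sharp cut-off (\ref{J}) decays faster than any power of $\Lambda$. The violation which that profile leaves at $\Lambda\to\infty$ is computed in Sec.~\ref{ren}.

\subsection{Backgrounds on which covariance survives}

We next show that Result 1 is sharp, and that the standard frames require more than $W=0$. The positive statements rest on mean value properties, as for harmonic spaces \cite{Willmore}.

\result{2}{(a) Take a standard frame with $\beta\neq1$ and any profile. If $\Omega[T^\Lambda]=0$ for all states and all $\Lambda$, then $U$ has constant curvature. Conversely, if $M$ has constant curvature, then $\Omega[T^\Lambda]=0$ for all states and all $\Lambda$.

(b) Let $m=0$ and $\xi=\frac16$, and let $K_1\geq0$ be smooth with compact support. If $W=0$ on $M$, there is a frame with $\Omega[T^\Lambda]=0$ for all states and all large $\Lambda$. If $W\not\equiv0$ on $U$, there is none.}

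We begin with the necessity in (a). We already know that $W=0$ and that (\ref{star}) holds. To leading order in $y$,
\begin{align}
k_{ab}=-\tfrac13R_{acbd}\,y^cy^d,\qquad b_a=\tfrac23R_{ac}y^c+2\p_a\ln w=\tfrac23(\tfrac12-\beta)R_{ac}y^c .
\end{align}
For $W=0$ and null $p$ one has $R_{\mu a\nu b}p^ap^b\doteq-p_{(\mu}R_{\nu)a}p^a+\frac16Rp_\mu p_\nu$. Hence
\begin{align}
B_2(p)_{\mu\nu}\doteq\tfrac43(1-\beta)\,p_{(\mu}R_{\nu)a}p^a+c'p_\mu p_\nu
\end{align}
for some scalar $c'$. For $p\cdot q=0$, Eq.~(\ref{star}) becomes $(1-\beta)R_{ab}p^ap^b\;q\wedge p=0$. So the metric is Einstein as well as conformally flat, and its curvature is constant.

For the converse write $\GG=\GG_0+F$ near the diagonal. Here $\GG_0$ is a fundamental solution depending only on $r$, and $F$ is a smooth symmetric bisolution. Symmetry gives $T^\Lambda[\GG_0]\doteq0$.

Expand $F(x,\cdot)$ in spherical harmonics around $x$. The value $[F_\Lambda]$ involves only angular momentum zero, and the trace-free Hessian only angular momentum two. In each sector the regular solution of the radial equation is unique up to a factor. So the cut-off multiplies these two quantities by constants $\lambda_0$ and $\lambda_2$, and
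\begin{align}
T^\Lambda_{\mu\nu}[F]\doteq\lambda_2T_{\mu\nu}[F]+(\lambda_0-\lambda_2)(\tfrac12-\xi)\na_\mu\na_\nu[F].
\end{align}
On an Einstein space both terms have $\Omega=0$.

In (b) we have $f'(0)=-\frac18\int y^2K_1<0$, so the negative statement follows from Result 1. If $W=0$, choose the charts with $E_x^*g=w_x^2\,\delta$ and $dw_x(0)=0$. They exist, are unique and depend smoothly on $x$, because conformal charts differ by M\"obius transformations.

Define $\GG_0$ by $w_x\GG_0(x,E_x(y))=1/(4\pi^2y^2)$. It is the conformal transform of the flat Green function, and is symmetric by M\"obius covariance. For the smooth bisolution $F=\GG-\GG_0$, the function $w_xF$ is harmonic in $y$. For large $\Lambda$ it is therefore unchanged near $y=0$ by the convolution, and $T^\Lambda[F]=T[F]$ is conserved. The regulated $w_x\GG_0$ is radial and independent of $x$, and $\p_\mu\p_\nu w_x(0)\doteq-\frac12R_{\mu\nu}$. Hence $T^\Lambda[\GG_0]\doteq{\rm const}\cdot G_{\mu\nu}$, which completes the proof.

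\section{Renormalization}\label{ren}

The state-dependent violation disappears as $\Lambda\to\infty$. We now determine what remains in this limit.

\subsection{Removing the cut-off}

We use normal coordinates, $r=|y|$, with a weight slightly more general than (\ref{std}),
\begin{align}\label{z}
w=\theta^{1/2}z,\qquad z=1-\tfrac\beta6S_{ab}y^ay^b+a\,r^2+z_3+z_4+\dots
\end{align}
Here $a$ is a constant multiple of $R$, and $z_n$ is a polynomial of degree $n$. The standard frames have $z=\theta^\beta$ and $a=-\beta R/24$. From (\ref{Had}),
\begin{align}
4\pi^2u=\chi\Big(\frac z{r^2}+wv\ln\mu^2r^2+4\pi^2wh\Big).
\end{align}

Let $\langle\psi\rangle=\int K_\Lambda\psi\,d^4y$, which depends only on the spherical mean of $\psi$. With $f_n=\int_0^\infty s^{n-1}f\,ds$, the divergent integrals are
\begin{align}
K_\Lambda(0)=\frac{f_2\Lambda^4}{16\pi^2},\qquad I=\langle\chi/r^2\rangle\simeq\frac{f_1\Lambda^2}4,\qquad \ell=\langle\chi\ln\mu^2r^2\rangle\simeq-\ln\frac{\Lambda^2}{\mu^2}+{\rm const}.
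\end{align}
All other terms in the spherical means below are smooth, or smooth multiples of $r^2\ln r^2$. Their Fourier transforms are $O(|p|^{-6})$, and $|f(s)-1|\le C\min(1,s)$. They may therefore be replaced by their values at $y=0$, with an error $O(\Lambda^{-2}\ln\Lambda)$. The bound holds locally uniformly in $x$, together with all $x$-derivatives. We suppress these errors in intermediate formulas.

The trace-free part of $\langle\p_\mu\p_\nu u\rangle$ involves only angular momentum two. For a harmonic quadratic polynomial $Y$ and a function $\varphi(s)$ of $s=r^2$, the spherical mean of $\p_\mu\p_\nu(Y\varphi)$ is
\begin{align}
\big(\varphi+s\varphi'+\tfrac16s^2\varphi''\big)\,\p_\mu\p_\nu Y .
\end{align}
The bracket equals $1/(3s)$ for $\varphi=1/s$, and $\ln s+\frac56$ for $\varphi=\ln s$. The relevant part of $z_4$ is $r^2Y$, and it is isolated by $\p^2(r^2Y)=16Y$. We obtain
\begin{align}
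4\pi^2\langle u\rangle&=I+a+\tfrac14\ell Q+4\pi^2[h],\\
4\pi^2\langle\p_\mu\p_\nu u\rangle&\doteq-\tfrac\beta9IR_{\mu\nu}+\tfrac1{16}\p_\mu\p_\nu\p^2z_4+(\ell+\tfrac56)\,\p_\mu\p_\nu(wv)+4\pi^2\p_\mu\p_\nu(wh),
\end{align}
with derivatives taken at $y=0$.

Since $\p_\mu\p_\nu w\doteq-\frac16(1+2\beta)R_{\mu\nu}$, any smooth kernel satisfies
\begin{align}\label{D}
T_{\mu\nu}[F]\doteq-\p_\mu\p_\nu(wF)+\D_{\mu\nu}[F],\qquad
\D_{\mu\nu}=(\tfrac12-\xi)\na_\mu\na_\nu+(\bar\xi-\tfrac\beta3)R_{\mu\nu}.
\end{align}
Applying this to $\GG_\Lambda$, $h$ and $v$ gives
\begin{align}\label{master}
4\pi^2T^\Lambda_{\mu\nu}\doteq{}&4\pi^2T_{\mu\nu}[h]+(\ell+\tfrac56)T_{\mu\nu}[v]+(\bar\xi-\tfrac{2\beta}9)IG_{\mu\nu}\nonumber\\
&-\tfrac1{16}\p_\mu\p_\nu\p^2z_4+\D_{\mu\nu}\big(a-\tfrac5{24}Q\big).
\end{align}

For the trace we use $\p^2r^{-2}=-4\pi^2\delta^4(y)$ and $\p^2\ln r^2=4/r^2$. They give
\begin{align}\label{trace}
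4\pi^2\langle\p^2u\rangle=-4\pi^2K_\Lambda(0)+QI+\ell\,\p^2(wv)+4\pi^2\p^2(wh)+\dots,
\end{align}
where the dots are local and independent of $\Lambda$. Thus the terms with $h$ and $\ell$ form $T[h]+\ell\,T[v]/4\pi^2$, trace included. With $\p^2w=8a-R/6$, the power divergences of the full tensor are
\begin{align}\label{power}
-\frac{f_2\Lambda^4}{64\pi^2}g_{\mu\nu}+\frac{f_1\Lambda^2}{16\pi^2}\Big((\bar\xi-\tfrac{2\beta}9)S_{\mu\nu}-(\tfrac14m^2+2a)g_{\mu\nu}\Big).
\end{align}
In the Bunch--Parker frame this has divergence $f_1\Lambda^2\bar\xi\,\na_\nu R/64\pi^2$. It vanishes in de Sitter space, and in general it can be removed by a local change of the trace. The finite term cannot be removed in this way, as we now show.

\subsection{The finite anomaly}

\result{3}{In the standard frames, for every profile and every state,
\begin{align}
T^\Lambda\doteq T^{\rm ren}+c_1G+c_2H^{(1)}+c_3H^{(2)}+\A+O(\Lambda^{-2}\ln\Lambda),
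\end{align}
with constants $c_i(\Lambda)$ and
\begin{align}\label{anom}
\A_{\mu\nu}=-\frac1{576\pi^2}\Big\{2\beta N_{\mu\nu}+\beta(2\beta-3)V_{\mu\nu}+\big(10(1-\beta)\bar\xi-\beta(1+\beta)\big)RR_{\mu\nu}\Big\}.
\end{align}
Unless $\beta=0$ and $\xi=\frac16$, there are metrics on which $\A+\tau g$ is not conserved for any function $\tau$.}

We have to evaluate the second line of (\ref{master}). Write $\equiv$ for $\doteq$ modulo constant multiples of $G$, $H^{(1)}$ and $H^{(2)}$. By (\ref{H}),
\begin{align}
\na_\mu\na_\nu R\equiv RR_{\mu\nu},\qquad\na^2R_{\mu\nu}\equiv RR_{\mu\nu}-2N_{\mu\nu}.
\end{align}
It follows that
\begin{align}\label{part1}
\D_{\mu\nu}\big(a-\tfrac5{24}Q\big)\equiv-\tfrac1{72}(1-\beta)(\beta+5\bar\xi)RR_{\mu\nu}.
\end{align}

The quadratic and quartic terms of $\ln\theta$ are $-\rho/6$ and $-X/40-Z/180$ \cite{Gray}, where
\begin{align}
\rho=R_{ab}y^ay^b,\qquad X=\na_a\na_bR_{cd}\,y^ay^by^cy^d,\qquad Z=R_{eafb}R^e{}_c{}^f{}_d\,y^ay^by^cy^d .
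\end{align}
So $z_4=-\beta(X/40+Z/180)+\beta^2\rho^2/72$. Using the Bianchi and Ricci identities,
\begin{align}
\p_\mu\p_\nu\p^2\rho^2&=8RR_{\mu\nu}+16V_{\mu\nu},\\
\p_\mu\p_\nu\p^2X&=4\big(\na^2R_{\mu\nu}+3\na_\mu\na_\nu R+2V_{\mu\nu}-2N_{\mu\nu}\big)\equiv16RR_{\mu\nu}+8V_{\mu\nu}-16N_{\mu\nu},\\
\p_\mu\p_\nu\p^2Z&=8N_{\mu\nu}+12R_{\mu abc}R_\nu{}^{abc}\doteq32N_{\mu\nu}+24V_{\mu\nu}-12RR_{\mu\nu}.
\end{align}
The last step is the Lanczos identity $R_{\mu abc}R_\nu{}^{abc}\doteq2N_{\mu\nu}+2V_{\mu\nu}-RR_{\mu\nu}$ \cite{Lanczos}. Altogether,
\begin{align}\label{part2}
\p_\mu\p_\nu\p^2z_4\equiv\frac\beta9\big(2N_{\mu\nu}-3V_{\mu\nu}-3RR_{\mu\nu}\big)+\frac{\beta^2}9\big(2V_{\mu\nu}+RR_{\mu\nu}\big).
\end{align}
Inserting (\ref{part1}) and (\ref{part2}) into (\ref{master}) gives (\ref{anom}).

For the last claim consider $C_{\mu\nu}=n_1N_{\mu\nu}+n_2V_{\mu\nu}+n_3RR_{\mu\nu}$ on $S^1\times\mathbb R^3$ with metric $dt^2+\sum_ie^{2\sigma_i(t)}dx_i^2$. Put $H_i=\dot\sigma_i$ and $\kappa=\sum_i\dot H_i$. In terms of the diagonal mixed components, $\na^\mu C_{\mu t}=\dot C_0+\sum_iH_i(C_0-C_i)$. If $C+\tau g$ is conserved, the integral of this around the circle vanishes. At cubic order in small $H_i$, the integral is
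\begin{align}
\oint dt\sum_iH_i\Big\{n_1\Big(\sum_j\dot H_j^2-\kappa\dot H_i\Big)+n_2(\kappa^2-\dot H_i^2)+2n_3\kappa(\kappa-\dot H_i)\Big\}.
\end{align}
Let $\psi=2\cos t+\cos2t$, so that $\oint\psi\dot\psi^2dt=6\pi$. We make three choices of $H_i$, each scaled by a small amplitude.
\begin{itemize}
\item $(\psi,\psi,-2\psi)$ gives $36\pi n_2$, so $n_2=0$.
\item $(\psi,\psi,\psi)$ then gives $216\pi n_3$, so $n_3=0$.
\item $(\cos t,\cos2t,0)$ then gives $-3\pi n_1/2$, so $n_1=0$.
\end{itemize}
The three coefficients in (\ref{anom}) vanish together only for $\beta=\bar\xi=0$. This proves Result 3.

In the Bunch--Parker frame the anomaly is
\begin{align}\label{BPanom}
\A_{\mu\nu}=-\frac{5}{288\pi^2}\Big(\xi-\frac16\Big)RR_{\mu\nu}.
\end{align}
It is of second order in the curvature, and so lies beyond the approximation of \cite{Sobreira,Asorey}. Being a curvature polynomial, it can be continued to a Lorentzian flat FRW metric. There $\na^\mu(RR_{\mu t})=(R-3H^2)\dot R$ with $R=6(\dot H+2H^2)$. Between two static epochs,
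\begin{align}
\int dt\,\na^\mu\A_{\mu t}=-\frac{5\bar\xi}{8\pi^2}\int dt\,H\dot H^2 .
\end{align}
For $\xi\neq\frac16$ this is nonzero in any monotonic expansion. A compensating term $\tau g_{\mu\nu}$ would take different values in the two flat regions, so it cannot be local.

The coefficient in (\ref{BPanom}) does not depend on the profile, but it does depend on how the derivatives are distributed over the two points. It stays nonzero for the two natural alternatives to (\ref{T}) and (\ref{cut}).

First, symmetrizing $\GG_\Lambda$ adds $\na_{(\mu}j_{\nu)}$ to the trace-free part of $T^\Lambda$, with $j=[\na'\GG_\Lambda]-\frac12\na[\GG_\Lambda]$. The spherical mean of $\p_\mu(y_\nu\ln r^2)$ is $\delta_{\mu\nu}(\ln r^2+\frac12)$. Hence $j=\na Q/64\pi^2$, and (\ref{BPanom}) is multiplied by $1/10$.

Second, one may place the two points at $\exp_x(\alpha y)$ and $\exp_x((\alpha-1)y)$. This replaces $\frac12-\xi$ by $\frac12-\xi-\alpha(1-\alpha)$ in (\ref{D}). It multiplies (\ref{BPanom}) by $1-3\alpha(1-\alpha)\geq\frac14$.

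\subsection{A frame which needs only covariant counterterms}

The value $\beta=1$ was exceptional in Result 2. It also removes the term (\ref{part1}), which suggests the following weight.

\result{4}{There is a local curvature polynomial $a'$ such that normal coordinates with the weight
\begin{align}\label{best}
w=\theta^{1/2}\Big(1-\tfrac16S_{ab}y^ay^b+\tfrac18\big(\xi-\tfrac7{18}\big)R\,r^2+a'r^4\Big)
\end{align}
give, on every background, for every profile and in every state,
\begin{align}\label{final}
T^\Lambda=T^{\rm ren}+c_0g+c_1G+c_2H^{(1)}+c_3H^{(2)}+O(\Lambda^{-2}\ln\Lambda),
\end{align}
with constants $c_i(\Lambda)$. The equality includes the trace.}

The weight is (\ref{z}) with $\beta=1$ and $a=(\xi-\frac7{18})R/8$. The bracket in (\ref{power}) is then $(\xi-\frac7{18})G_{\mu\nu}-\frac14m^2g_{\mu\nu}$, so both power divergences are covariant. The logarithmic term is a multiple of $T[v]$.

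Set $a'=0$ for the moment, so that $z_4=0$. We have $\D_{\mu\nu}=(\frac12-\xi)(\na_\mu\na_\nu-R_{\mu\nu})$. The second line of (\ref{master}) is therefore a combination of $H^{(1)}$ and $G$, up to a trace. By (\ref{trace}), Eq.~(\ref{final}) holds up to a term $\tau g$, where $\tau$ is a local curvature polynomial independent of $\Lambda$ and of the state.

Switching on $a'$ adds $a'r^2/4\pi^2$ to $u$. Its other effects lie within the error. By (\ref{T}) this changes $T^\Lambda$ by $a'g/2\pi^2$. The choice $a'=-2\pi^2\tau$ proves Result 4.

If $W\neq0$ and $f'(0)\neq0$, Result 1 shows that no frame can reduce the violation to $o(\Lambda^{-2})$. The weight (\ref{best}) is thus optimal up to the logarithm.

Equation (\ref{final}) also bears on the proposal of \cite{Smirnov} that covariance protects the vacuum energy from power divergences. The constant $c_0$ contains $-f_2\Lambda^4/64\pi^2$, which is nonzero for every non-negative profile. Conservation fixes the tensor structure of this term but does not remove it, as was noted for Pauli--Villars regularization in \cite{Asorey}.

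\section{Conclusion}

We examined the 4-momentum cut-off of a free scalar field in arbitrary local frames. Weyl curvature makes it incompatible with exact conservation, whatever the coordinates, measure and profile. The violation depends on the state, so frame-dependent c-number counterterms cannot cancel it at finite $\Lambda$. For the usual normal coordinate cut-offs the only exceptions are spaces of constant curvature. These cut-offs also leave the finite anomaly (\ref{anom}) at $\Lambda\to\infty$, while the weight (\ref{best}) needs only the four covariant counterterms.

The proofs are Euclidean. Results 1 and 2 concern representations of the form (\ref{cut}), in which one argument of the Green function lies at the origin of the chart. They do not apply to cut-offs on the spectrum of $P$ \cite{Bilal}, which use no chart at all.

\begin{thebibliography}{99}
\bibitem{FP} S.~A.~Fulling and L.~Parker, Ann. Phys. \textbf{87}, 176 (1974).
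\bibitem{Hollenstein} L.~Hollenstein, M.~Jaccard, M.~Maggiore and E.~Mitsou, Phys. Rev. D \textbf{85}, 124031 (2012), arXiv:1111.5575.
\bibitem{Elias} M.~El\'ias and F.~D.~Mazzitelli, arXiv:1504.02993.
\bibitem{Negro} A.~Negro and S.~P.~Patil, arXiv:2402.10008.
\bibitem{Smirnov} J.~Smirnov, arXiv:1402.1490.
\bibitem{Sobreira} F.~Sobreira, B.~J.~Ribeiro and I.~L.~Shapiro, arXiv:1107.2262.
\bibitem{Asorey} M.~Asorey, P.~M.~Lavrov, B.~J.~Ribeiro and I.~L.~Shapiro, Phys. Rev. D \textbf{85}, 104001 (2012), arXiv:1202.4235.
\bibitem{BP} T.~S.~Bunch and L.~Parker, Phys. Rev. D \textbf{20}, 2499 (1979).
\bibitem{Fumagalli} J.~Fumagalli and K.~Inomata, arXiv:2611.26495.
\bibitem{Christensen} S.~M.~Christensen, Phys. Rev. D \textbf{14}, 2490 (1976).
\bibitem{Adler} S.~L.~Adler, J.~Lieberman and Y.~J.~Ng, Ann. Phys. \textbf{106}, 279 (1977).
\bibitem{Wald} R.~M.~Wald, Phys. Rev. D \textbf{17}, 1477 (1978).
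\bibitem{Ivanov} A.~V.~Ivanov, arXiv:2411.13857.
\bibitem{DF} Y.~D\'ecanini and A.~Folacci, Phys. Rev. D \textbf{78}, 044025 (2008).
\bibitem{HM} T.-P.~Hack and V.~Moretti, arXiv:1202.5107.
\bibitem{Moretti} V.~Moretti, Commun. Math. Phys. \textbf{232}, 189 (2003).
\bibitem{Bers} L.~Bers, Commun. Pure Appl. Math. \textbf{8}, 473 (1955).
\bibitem{Runge} P.~D.~Lax, Commun. Pure Appl. Math. \textbf{9}, 747 (1956); B.~Malgrange, Ann. Inst. Fourier \textbf{6}, 271 (1956). The required unique continuation property is proved in N.~Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{Willmore} T.~J.~Willmore, J. London Math. Soc. \textbf{25}, 54 (1950).
\bibitem{Gray} A.~Gray, Michigan Math. J. \textbf{20}, 329 (1973).
\bibitem{Lanczos} C.~Lanczos, Ann. Math. \textbf{39}, 842 (1938).
\bibitem{Bilal} A.~Bilal and F.~Ferrari, arXiv:1307.1689.
\end{thebibliography}

\end{document}
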